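\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\slt}{\mathfrak{sl}_2}

\begin{document}

\title{\bf Non-bispectral canonical pairs and new realizations of $\slt$ in the Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dixmier conjecture is equivalent to the statement that two operators with polynomial coefficients satisfying $[L,P]=1$ are bispectral. We show that this statement becomes false once the free term of $P$ is allowed one simple pole. The new pairs have orders $2n$ and $n(2n-1)$. They define self-embeddings of the Weyl skew field which cannot be composed from automorphisms and changes of variable. They also give realizations of $\slt$ in the Weyl algebra of arbitrarily large index. Thus the analogue of the Dixmier conjecture for $\slt$, which would imply the conjecture itself, is false.
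\end{abstract}

AMS classification numbers: primary 16S32; secondary 47E05, 16K40, 17B35.

\setcounter{section}{-1}
\section{Introduction}

In \cite{H} E.~Horozov connected the bispectral problem of Duistermaat and Gr\"unbaum \cite{DG} with Dixmier's question \cite{Dx} whether all endomorphisms of the Weyl algebra are automorphisms. This paper is about the limits of that connection. I begin with the definitions.

Let $A_1=\C[x]\langle\p\rangle$ be the Weyl algebra and $D_1$ its skew field of fractions. An element $M$ \emph{acts nilpotently} on $T$ if $\ad_M^m(T)=0$ for some $m$. A differential operator $M(x,\p)$ is \emph{bispectral} if it has a family of eigenfunctions $\psi(x,z)$ which are also eigenfunctions of a differential operator in $z$, with a non-constant eigenvalue $\theta(x)$. By \cite{DG} such an operator satisfies the \emph{$\ad$-condition}: it acts nilpotently on a non-constant function. Two elements with $[L,P]=1$ form a \emph{canonical pair}. The \emph{index} of a subset of $D_1$ is the dimension of $D_1$ as a right vector space over the skew field generated by this subset and $\C$.

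Horozov conjectured that the members of a canonical pair in $A_1$ are bispectral, and proved that this is equivalent to the Dixmier conjecture. The analogue of the latter for $A_n$, $n\ge3$, has been disproved (see \cite{KF}). For $A_1$ a proof is announced in the preprint \cite{Z}. I do not use it, and I do not settle the conjecture here. I disprove two natural statements which contain it.

The first is that a canonical pair is bispectral even when its coefficients have poles, as those of most bispectral operators do. Canonical pairs with poles can be obtained from generators of $A_1$ by a change of variable and a gauge transformation, and these are bispectral. I know of no earlier example of another kind. Kanel-Belov and Fedorov \cite{KF} recently showed that there is no canonical pair of orders $2$ and $3$ with algebraic coefficients.

The second concerns realizations of $\slt$ in $A_1$, studied by Joseph \cite{J} and by Rausch de Traubenberg, Slupinski and Tanasa \cite{RST}. The standard realizations are spanned by
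\[
\p,\quad 2x\p+1+\lambda,\quad x\p x+\lambda x\qquad\text{or by}\qquad \p^2,\quad 2x\p+1,\quad x^2 .
\]
They have index $1$ and $2$. The other realizations known to me come from these by automorphisms of $A_1$ and of $U(\slt)$, which preserve the index. The analogue of the Dixmier conjecture would say that there are no more. Any bound on the index would already imply the Dixmier conjecture. Indeed, the powers of an endomorphism of index $d$ give realizations of index $d^j$, and endomorphisms of index $1$ are automorphisms \cite{LT}.

We come to the construction. Fix $\lambda\in\C$ and a polynomial $\chi$ of degree $n\ge1$. Define polynomials $\kappa_i$ by
\[
\kappa(z,w)=\sum_{i=0}^{n-1}\kappa_i(w)z^i=-2\int_0^1\chi'\big((1-s^2)z+s^2w\big)\,ds .
\]
Put $W=x^2\p+(\lambda+\frac32)x$, $R=x\chi(W)$ and
\begin{equation}\label{LP}
L=R^2+W-\frac x2,\qquad P=\sum_{i=0}^{n-1}\kappa_i(W)RL^i-\frac1x .
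\end{equation}
For instance, $\chi=w^2+a$ gives $P=-\frac83RL-\frac43WR-\frac1x$. Finally, put
\begin{equation}\label{HF}
H=LP+PL+\lambda,\qquad F=PLP+\lambda P .
\end{equation}

\begin{theorem}\label{t1}
The operators \eqref{LP} form a canonical pair of orders $2n$ and $n(2n-1)$. The operators $L,H,F$ belong to $A_1$ and span a copy of $\slt$ whose Casimir element equals $\lambda^2-1$. The pair and the triple generate the same skew field $E\subset D_1$, and their index is $2n$.
\end{theorem}

For even $n$ neither order divides the other. The first case is that of orders $4$ and $6$.

To say in what sense these pairs are new we need one more notion. Call an extension of skew fields $E_0\subset E_1$ a \emph{covering} if $E_i$ is generated by $K_i$ and $\delta$, where $K_0\subset K_1$ are function fields of one variable over $\C$ and $\ad_\delta$ induces a non-zero derivation of each $K_i$. Then $E_i$ is the skew field of fractions of the ring of differential operators $K_i[\delta]$, and $[E_1:E_0]=[K_1:K_0]$. These are the extensions produced by changes of variable.

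\begin{theorem}\label{t2}
Let $n\ge2$ and let $\chi$ be generic; for $n=2$ it suffices that its roots are distinct. Then

(i) there is no skew field strictly between $E$ and $D_1$;

(ii) $E$ contains no skew field $E_0$ such that $E_0\subset D_1$ is a covering.

\noindent In particular, the endomorphism $\p\mapsto L$, $x\mapsto P$ of $D_1$ is not a composition of automorphisms of $D_1$ and rational changes of variable.
\end{theorem}

\begin{theorem}\label{t3}
Under the same assumptions $L$, $P$ and the non-zero nilpotent elements of $\slt=\langle L,H,F\rangle$ are not bispectral. Moreover, no automorphism of $D_1$ takes a non-constant polynomial in one of them to a differential operator satisfying the $\ad$-condition.
\end{theorem}

Darboux transformations with rational coefficients are inner automorphisms of $D_1$, so the last statement covers them. If one asks only for large index, there are simpler examples, which are coverings.

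\begin{proposition}\label{p1}
For every $m\ge1$ and $\lambda\in\C$ there is a realization of $\slt$ in $A_1$ with index $m$ and Casimir element $\lambda^2-1$.
\end{proposition}

Two of the ideas used below are borrowed. The wave function behind \eqref{LP} is a pull-back of the exponential function, and pull-backs are a known source of algebraic isomonodromic deformations \cite{Do,DL}. The study of endomorphisms through the centre in positive characteristic is due to Tsuchimoto \cite{T} and to Belov-Kanel and Kontsevich \cite{BK}.

Section 1 collects the standard facts that we need. The proofs are in Section 2.

\section{Preliminaries on the Weyl skew field}

Let $k$ be an algebraically closed field of characteristic $\ell>0$. The Weyl algebra $A_1(k)$ is a domain, and it is an Azumaya algebra of rank $\ell^2$ over its centre $k[x^\ell,\p^\ell]$ (see \cite{BK}). Hence every non-zero two-sided ideal meets the centre non-trivially, and the skew field $D_1(k)$ is obtained by inverting the non-zero central elements. We shall use Jacobson's formula
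\begin{equation}\label{jac}
(d+g)^\ell=d^\ell+g^\ell+d^{\ell-1}(g)
\end{equation}
for a derivation $d$ and an element $g$ of a field of characteristic $\ell$.

By a \emph{reduction} we mean a valuation $v$ of $\C$ whose residue field $k$ has positive characteristic; $k$ is algebraically closed. Put $v(\sum a_{ij}x^i\p^j)=\min v(a_{ij})$. Since $A_1(k)$ is a domain, this is a valuation of $A_1$. It extends to $D_1$, with residue skew field $D_1(k)$. A bar will denote residues.

\begin{lemma}\label{red}
(i) For any finite set of non-zero elements of $D_1$ there is a reduction, of arbitrarily large characteristic, for which they all have value zero.

(ii) For skew fields $E_0\subset E_1\subset D_1$ one has $[\bar E_1:\bar E_0]\le[E_1:E_0]$.
\end{lemma}

\begin{proof}
(i) Write the elements as fractions. Take the subring of $\C$ generated by the non-zero coefficients that occur, their inverses, and $1/m!$ with $m$ large. Its quotient by a maximal ideal is a finite field, and its localization at this ideal is dominated by a valuation ring of $\C$.

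(ii) A linear relation over $E_0$, divided on the right by a coefficient of least value, reduces to a non-trivial relation over $\bar E_0$.
\end{proof}

For a differential field $K$ with constants $\C$ let $K((\p^{-1}))$ be the skew field of pseudo-differential operators. We have $D_1\subset\C(x)((\p^{-1}))$. Schur's theorem \cite{S} states that if $M\in K((\p^{-1}))$ has order $N>0$ and its leading coefficient is an $N$-th power in $K$, then the centralizer of $M$ is $\C((M^{-1/N}))$. The centralizer of a non-constant function is $K$. So the centralizer in $D_1$ of any non-scalar differential operator is commutative.

\begin{lemma}\label{taylor}
Let $[M,Q]=1$ in a $\C$-algebra. If $M$ acts nilpotently on $T$, then $T=\sum_jT_jQ^j$ with all $T_j$ commuting with $M$.
\end{lemma}

\begin{proof}
If $\ad_M^{m+1}(T)=0$, then $\ad_M^m$ kills $T-\frac1{m!}\ad_M^m(T)Q^m$. Use induction on $m$.
\end{proof}

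\section{Proofs}

We first show how a canonical pair with one pole gives a realization of $\slt$ without poles. Then we compute the pair \eqref{LP} in characteristic $\ell$, where it has a very simple model. This gives Theorem \ref{t1} and identifies the extension of centres. The other two theorems rest on the fact that the discriminant of this extension defines a surface with a non-zero regular $2$-form.

\begin{lemma}\label{sl2}
Let $[L,P]=1$, where $L\in\lambda x+xA_1x$ and $P\in-x^{-1}+A_1$. Then $L$ and the elements \eqref{HF} lie in $A_1$. They span a copy of $\slt$ with Casimir element $\lambda^2-1$ and generate the same skew field as $L,P$.
\end{lemma}

\begin{proof}
The elements $L$, $x^{-1}L$, $Lx^{-1}$ and $x^{-1}Lx^{-1}-\lambda x^{-1}$ lie in $A_1$. Hence $H\in A_1$, and $PLP\equiv\lambda x^{-1}\equiv-\lambda P$ modulo $A_1$, so that $F\in A_1$. From $[L,P]=1$ we get
\[
[L,F]=H,\qquad[H,F]=2F,\qquad[H,L]=-2L .
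\]
Also $H=2PL+1+\lambda$ and $FL=PL(PL+\lambda)$. So the Casimir element $H^2-2H-4FL$ equals $\lambda^2-1$, and $P=\frac12(H-1-\lambda)L^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Put
\[
T=x^{-1}+\tfrac1m x^m\big(x\p+\lambda+\tfrac{m+1}2\big).
\]
Then $[x^{-m},T]=1$, so $T^m-x^{-m}$ and $-T$ form a canonical pair. Expand $T^m$. The terms which contain the second summand of $T$ exactly once add up to
\[
\frac1m\sum_{j=0}^{m-1}x\big(x\p+\lambda+\tfrac{m+1}2-j\big)=x\p x+\lambda x .
\]
Those which contain it $i\ge2$ times lie in $x^{(i-1)m+i}\,\C[x\p]\subset xA_1x$. So Lemma \ref{sl2} applies. The pair generates the same skew field as $\C(x^m)$ and $T$, while $\C(x)$ and $T$ generate $D_1$. This is a covering of degree $m$.
\end{proof}

From now on $L$ and $P$ are the operators \eqref{LP}. Put $U=x^{-1}$. Then $[U,W]=1$, and $U,W$ generate the skew field $D_1$. Write $\chi(z-y^2)=\sum_{i=0}^nc_i(z)y^{2i}$, so that $c_0=\chi$, $c_1=-\chi'$ and $c_n$ is a non-zero constant. Put
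\begin{equation}\label{phi}
\varphi(z,y)=\sum_{i=0}^n\frac{c_i(z)}{2i-1}\,y^{2i-1}=y\,\kappa(z,z-y^2)-\frac{\chi(z-y^2)}y .
\end{equation}
To see the second equality, note that $y\kappa(z,z-y^2)=-2\int_0^y\chi'(z-s^2)\,ds$. Hence both sides are odd in $y$ and have the $y$-derivative $\chi(z-y^2)/y^2$. Define also
\begin{equation}\label{e}
e_0=1,\qquad e_1=R,\qquad e_{j+2}=e_jL-We_j .
\end{equation}

\begin{lemma}\label{model}
Let $k$ be algebraically closed of characteristic $\ell>2n+1$. Let $\lambda\in k$, and let $\chi\in k[w]$ have degree $n$. Then in $D_1(k)$ we have $[L,P]=1$ and
\begin{align}
Ue_j&=\sum_i\kappa_i(W)e_{j+1}L^i-e_jP &&(j\ge0),\label{r1}\\
e_jP&=\frac{j-1}2\,e_{j-2}+\sum_{i=0}^n\frac1{2i-1}\,e_{j+2i-1}\,c_i(L)&&(j\ge1),\label{r2}
\end{align}
where the first term in \eqref{r2} is absent for $j=1$. The elements $L^\ell$ and $P^\ell$ lie in the centre $Z'$ of $D_1(k)$. There is a field isomorphism $Z'\to k(z,y)$ which maps $k$ onto $k$, $L^\ell$ to $z$ and $P^\ell$ to $\varphi$.
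\end{lemma}

\begin{proof}
In the field $k(z,y)$ put $w=z-y^2$. The derivations
\[
d_w=-\frac1{2y}\frac{\p}{\p y},\qquad d_z=\frac{\p}{\p z}+\frac1{2y}\frac{\p}{\p y}
\]
extend the coordinate derivations of $k(z,w)$. Since $k(z,y)$ is separable over $k(z,w)$, they commute and $d_w^\ell=d_z^\ell=0$. For $S=-2\int_0^y\chi(z-s^2)\,ds$ we have $d_wS=\chi(w)/y$ and $d_zS=\varphi$.

Let $U$ act on $k(z,y)$ by $d_w+d_wS$, and $W$ by multiplication by $w$. This defines an action of the Weyl algebra $k\langle U,W\rangle$, which commutes with $z$ and with $\Theta=d_z+d_zS$. By \eqref{jac}, $U^\ell$ and $\Theta^\ell$ act as multiplication by $(\chi(w)/y)^\ell$ and $\varphi^\ell$. The functions $\chi(w)/y$ and $w$ generate $k(z,y)$. Therefore the action extends to $D_1(k)$, and it identifies $Z'=k(U^\ell,W^\ell)$ with the field of $\ell$-th powers in $k(z,y)$. As $D_1(k)$ is a skew field, its elements are determined by their values on the single vector $\eta=1/y$.

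We have $U(1)=\chi(w)\eta$, and so $R\eta=1$. Next, $U(y)=-\frac12\eta+\chi(w)$, and so $y=(R^2-\frac x2)\eta$. Since $y=(z-w)\eta$, this says that $L\eta=z\eta$. It follows from \eqref{e} that $e_j\eta=y^j\eta$. Further, $U+\Theta=\p/\p z+y\kappa(z,w)$, whence
\begin{equation}\label{ut}
(U+\Theta)(y^j\eta)=\kappa(z,w)\,y^{j+1}\eta .
\end{equation}
For $j=0$ this gives $P\eta=\Theta\eta$. Thus for every $T\in D_1(k)$
\[
TL\eta=zT\eta,\qquad TP\eta=\Theta T\eta .
\]
In particular $[L,P]\eta=(\Theta z-z\Theta)\eta=\eta$. Now \eqref{r1} is a restatement of \eqref{ut}, and \eqref{r2} is a restatement of
\[
\Theta(y^j\eta)=\Big(\frac{j-1}2\,y^{j-2}+\varphi\,y^j\Big)\eta .
\]
Finally, $L^\ell\eta=z^\ell\eta$ and $P^\ell\eta=\varphi^\ell\eta$. So $L^\ell$ and $P^\ell$ are the central elements which act as $z^\ell$ and $\varphi^\ell$. Extraction of $\ell$-th roots gives the required isomorphism.
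\end{proof}

We identify $Z'$ with $k(z,y)$ by this isomorphism and put $q=\varphi(z,y)$, $Z=k(z,q)$. Then $y$ is a root of
\begin{equation}\label{h}
h(Y)=\sum_{i=0}^n\frac{c_i(z)}{2i-1}\,Y^{2i}-qY .
\end{equation}
Since $\varphi$ is a rational function of $y$ of degree $2n$, we have $[Z':Z]=2n$.

Now take a reduction of characteristic $\ell>2n+1$ for which $\lambda$ and $\chi$ are integral and $\bar\chi$ has degree $n$. The elements $\bar L^\ell$ and $\bar P^\ell$ are algebraically independent, so $\bar L,\bar P$ generate a copy of $A_1(k)$. Hence $v(\sum a_{ij}P^iL^j)=\min v(a_{ij})$, and $\bar E$ is the skew field of fractions of this copy. It has centre $Z$ and dimension $\ell^2$ over $Z$. Comparing dimensions we obtain
\begin{equation}\label{tensor}
D_1(k)=\bar E\otimes_ZZ',\qquad[D_1(k):\bar E]=2n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
The identities $[L,P]=1$, \eqref{r1} and \eqref{r2} hold over $\C$. Otherwise, by Lemma \ref{red}(i), one of them would fail in a reduction of the kind just described, contrary to Lemma \ref{model}.

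The order of $R$ is $n$, so that of $L$ is $2n$. We have $\deg\kappa_i\le n-1-i$, and $\kappa_{n-1}$ is a non-zero constant. Hence $P$ has order $n+2n(n-1)$. Since $xWx^{-1}=W-x$,
\[
L=\lambda x+x\big(\p+\chi(W)\chi(W-x)\big)x,
\]
and Lemma \ref{sl2} applies.

It remains to find the index. By \eqref{tensor} and Lemma \ref{red}(ii) it is at least $2n$. Let $V=\sum_je_jE$. By \eqref{r2}, $V$ is spanned by $e_0,\dots,e_{2n-1}$. By \eqref{e} we have $WV\subset V$, and then $UV\subset V$ by \eqref{r1}. Left multiplication by a non-zero element of $\C\langle U,W\rangle$ is an injective $E$-linear map $V\to V$, so it is bijective. Thus $V$ is a left ideal of $D_1$ containing $1$, and $V=D_1$.
\end{proof}

Next we study the polynomial \eqref{h} over $\C$, with $z$ and $q$ as independent variables. Call $\chi$ \emph{generic} if

(a) its roots $w_1,\dots,w_n$ are simple and $\int_{w_j}^{w_i}\chi(w)\,dw\ne0$ for $i\ne j$;

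(b) for no $(z,q)\in\C^2$ does $h$ have three distinct multiple roots.

\noindent For $n=2$ both conditions hold as soon as $w_1\ne w_2$.

\begin{lemma}\label{geom}
Let $n\ge2$. Conditions (a) and (b) hold on a non-empty Zariski open set of polynomials of degree $n$. If they hold, then the Galois group of $h$ over $\C(z,q)$ is the symmetric group $S_{2n}$. Moreover, if $\Delta(z,q)$ is the discriminant of $h$, then the form $dz\wedge dq/\sqrt\Delta$ is regular on a smooth projective model of $\C(z,q,\sqrt\Delta)$.
\end{lemma}

\begin{proof}
Condition (a) says that a primitive of $\chi$ has distinct critical values, which is true on a non-empty open set. Assume it.

We have $h=Y(\varphi(z,Y)-q)$ and $\varphi_Y=\chi(z-Y^2)/Y^2$. So a non-zero multiple root of $h$ satisfies $z-Y^2=w_i$ for some $i$, and is exactly double. Zero is a multiple root only if $\chi(z)=q=0$, and it too is double, because then $c_1(z)=-\chi'(z)\ne0$.

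Fix a point $(z,q)$ and let $Y_\nu$ be the double roots of $h$ there. At nearby points $h$ has one critical point close to each $Y_\nu$; let $b_\nu$ be the critical value. Locally $\Delta$ is a unit times $\prod b_\nu$. Under a variation $\dot h$ of the polynomial, $b_\nu$ varies by $\dot h(Y_\nu)$. When both $\chi$ and $q$ vary, $1$, $Y$ and $Y^2$ occur among the $\dot h$. So any three of the $b_\nu$ have independent differentials. The triples $(\chi,z,q)$ with three double roots therefore form a set of codimension at least $3$, and its projection to the space of $\chi$ is not dense. This proves the first assertion.

Now fix a generic $\chi$. At the chosen point $db_\nu=h_z(Y_\nu)\,dz-Y_\nu\,dq$. This is non-zero, since $h_z(0)=-\chi'(z)\ne0$ in the case $Y_\nu=0$. So the curve $\Delta=0$ has at most two branches through each point, and they are smooth.

For large $|z|$ put $q_i(z)=\varphi(z,\sqrt{z-w_i})$, with all square roots close to one value of $\sqrt z$. By \eqref{phi}, $q_i\sim\kappa_{n-1}z^{n-1/2}$. Integration of $\varphi_Y$ gives
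\begin{equation}\label{diff}
q_i-q_j=-\frac12\int_{w_j}^{w_i}\frac{\chi(w)\,dw}{(z-w)^{3/2}}
=-\frac{z^{-3/2}}2\int_{w_j}^{w_i}\chi(w)\,dw+O(|z|^{-5/2}).
\end{equation}
Thus the $2n$ finite critical values $\pm q_i$ of $\varphi(z,\cdot)$ are distinct. The monodromy group of this rational function is transitive and generated by transpositions, so it is $S_{2n}$. It is contained in the Galois group of $h$, which proves the second assertion. As a polynomial in $q$, the discriminant has degree $2n$ and a constant leading coefficient. Hence
\[
\Delta=\mathrm{const}\cdot\prod_{i=1}^n(q^2-q_i^2),
\]
and $\Delta$ has no multiple factors.

A rational $2$-form on a smooth projective surface is regular if it is square integrable. So it remains to show that $|\Delta|^{-1}$ is integrable over $\C^2$. At a smooth point of $\Delta=0$ local integrability is clear. At a point with two branches, $\Delta$ is a unit times $s(s-t^m)$ in suitable local coordinates. The integral over $s$ is then $O(\log(1/|t|))$, which is integrable in $t$. For bounded $z$ and large $q$ we have $|\Delta|^{-1}=O(|q|^{-4})$.

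For large $|z|$ put $\rho=|z|^{n-1/2}$ and $\varepsilon=|z|^{-3/2}$. The numbers $|q_i|$ are comparable to $\rho$. By (a) and \eqref{diff}, the distances between the $q_i$ are comparable to $\varepsilon$. We integrate over $q$. For a sufficiently large constant $B$, the region $|q|\ge B\rho$ contributes
\[
O(\rho^{2-2n})=O\big(|z|^{-(2n-1)(n-1)}\big).
\]
By symmetry it suffices to consider, in the rest of the plane, the points closer to $q_1$ than to $-q_1$. There all $|q+q_i|$ are comparable to $\rho$, and the contribution is at most a constant times
\[
\rho^{-n}\int_{|q|\le B\rho}\frac{d^2q}{\prod_i|q-q_i|}
=O\big(\rho^{-n}\varepsilon^{2-n}\log|z|\big)=O\big(|z|^{-n^2+2n-3}\log|z|\big).
\]
For $n\ge2$ both contributions are $O(|z|^{-3}\log|z|)$, which is integrable at infinity.
\end{proof}

Both conclusions of Lemma \ref{geom} hold over $k$ for every reduction in which a certain finite set of complex numbers have value zero. For the Galois group this follows from the Bertini--Noether theorem, applied to a Galois resolvent. For the form it follows by spreading out the smooth projective model over a finitely generated ring. Below we use only reductions for which these conclusions and \eqref{tensor} hold.

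\begin{proof}[Proof of Theorem \ref{t2}]
(i) Let $E\subset E'\subset D_1$. By \eqref{tensor}, $\bar E'=\bar E\otimes_ZZ''$ for a field $Z''$ between $Z$ and $Z'$. Since $S_{2n-1}$ is a maximal subgroup of $S_{2n}$, either $Z''=Z$ or $Z''=Z'$. By Lemma \ref{red}(ii), either $[D_1:E']\ge2n$ or $[E':E]\ge2n$. The product of these two numbers is $2n$, so $E'=E$ or $E'=D_1$.

(ii) Suppose that $E_0\subset E$ and that $E_0\subset D_1$ is a covering, given by $K_0\subset K_1$ and $\delta$. Take a non-constant $f\in K_0$. Multiplying $\delta$ by an element of $K_0$, we may assume that $[\delta,f]=1$. Write $K_1=\C(f,g)$, where $G(f,g)=0$ for a polynomial $G$ with $G_g(f,g)\ne0$. Write also $x$ and $\p$ as fractions of elements of $\sum_i\C[f,g]\delta^i$. By Lemma \ref{red}(i) we may choose the reduction so that the following have value zero: $f$, $g$, $\delta$, $G_g(f,g)$, the denominators of these fractions, and all non-zero coefficients that occur.

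Then $\bar f,\bar g,\bar\delta$ generate the skew field $D_1(k)$. The element $\bar f$ is not a scalar, so it is transcendental over $k$. The field $k(\bar f,\bar g)$ is finite and separable over $k(\bar f)$, and it is stable under $\ad_{\bar\delta}$. The derivation $\ad_{\bar\delta}^{\,\ell}$ of this field kills $\bar f$, so it is zero. Hence the elements
\[
f_1=\bar f^{\,\ell},\qquad g_1=\bar g^{\,\ell},\qquad t=\bar\delta^{\,\ell}
\]
are central. By separability $\bar g\in k(\bar f,g_1)$. So the $\ell^2$ monomials $\bar f^{\,i}\bar\delta^{\,j}$, $0\le i,j<\ell$, span over $k(f_1,g_1,t)$ a finite-dimensional domain containing $\bar f,\bar g,\bar\delta$. This domain is a skew field, and so it equals $D_1(k)$. As $[D_1(k):Z']=\ell^2$, it follows that $Z'=k(f_1,g_1,t)$. In particular $t$ is transcendental over $k(f_1)$. Since $f,\delta\in E$, we also have $f_1,t\in\bar E\cap Z'=Z$.

Let $C$ be a smooth projective curve whose function field is the Galois closure of $k(f_1,g_1)$ over $k(f_1)$. The field $k(C)(t)$ contains $Z'$. It is Galois over $k(f_1,t)$, and hence over $Z$. Therefore it contains $Z(\sqrt\Delta)$ and is separable over it. The form of Lemma \ref{geom} then pulls back to a non-zero regular $2$-form on $C\times\mathbb P^1$. There is no such form.

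Finally, a composition of automorphisms and changes of variable would join $E$ to $D_1$ by a chain of coverings. By (i) the chain has exactly one non-trivial step, and this contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Each of the elements in question is the first member of a canonical pair generating $E$. For $L$ and $P$ take $(L,P)$ and $(P,-L)$. For $F$ take $(F,-P^{-1})$. Up to a scalar, the remaining nilpotent elements of $\slt$ are the $e^{s\,\ad_L}F$ with $s\in\C$, and they are obtained from $F$ by replacing $P$ with $P+s$.

Let $(L',P')$ be such a pair and let $M=f(L')$ for a non-constant polynomial $f$. The index of $E$ and properties (i), (ii) of Theorem \ref{t2} are preserved by automorphisms of $D_1$. So we may apply an automorphism to everything and assume that $M$ is itself a differential operator with rational coefficients, of order $N$, which acts nilpotently on a non-constant function $\theta$. Put $Q=f'(L')^{-1}P'\in E$, so that $[M,Q]=1$.

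We claim that every element of $D_1$ on which $M$ acts nilpotently lies in $E$. The centralizer $K$ of $M$ in $D_1$ is commutative and contains $L'$. So it is the centralizer of $L'$, and it is stable under $\ad_{P'}$ by the Jacobi identity. The powers of $P'$ are linearly independent over $K$, as one sees by applying $\ad_{L'}$. Hence elements of $K$ which are linearly independent over $\C(L')$ are right linearly independent over $\C(L')[P']$, and therefore over $E$. Thus $K$ is finite over $\C(L')$, and the skew field $E'$ generated by $K$ and $P'$ is a covering of $E$. By Theorem \ref{t2}, $E'=E$. The claim now follows from Lemma \ref{taylor}.

If $N=0$, then $M$ acts nilpotently on $x$ and $\p$. The claim gives $E=D_1$, which is false.

Let $N>0$ and let $a$ be the leading coefficient of $M$. Take a small disc on which $\theta$ and $a^{1/N}$ are holomorphic, and apply Lemma \ref{taylor} to pseudo-differential operators with meromorphic coefficients on this disc. We get $\theta=\sum T_jQ^j$, where $T_j\in\C((M^{-1/N}))$ by Schur's theorem. So $\theta$ lies in the Galois extension $\C(x)(a^{1/N})$ of $\C(x)$. The operator $M$ acts nilpotently on all conjugates of $\theta$, and hence on their elementary symmetric functions. One of these is not constant. So we may assume that $\theta\in\C(x)$, and then $\theta\in E$ by the claim.

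The element $\delta_0=\ad_\theta^{N-1}(M)\in E$ is a differential operator of order exactly one. Put $\delta=[\delta_0,\theta]^{-1}\delta_0\in E$, so that $[\delta,\theta]=1$. Then $\C(x)$ and $\delta$ generate $D_1$, while $\C(\theta)$ and $\delta$ generate a skew field $E_0\subset E$. The extension $E_0\subset D_1$ is a covering, contrary to Theorem \ref{t2}(ii).
\end{proof}

\begin{remark}
The construction has a commutative counterpart. On the plane with coordinates $x,\xi$ put
\[
w=x^2\xi+\lambda x,\qquad y=x\chi(w),\qquad z=w+y^2,\qquad q=y\kappa(z,w)-\frac1x .
\]
By \eqref{phi}, $dq\wedge dz=dx\wedge d\xi$. The functions $X_0=z$, $X_1=2qz+\lambda$ and $X_2=q^2z+\lambda q$ are polynomials in $x,\xi$. For $\lambda\ne0$ they define an \'etale map of degree $2n$ from $\C^2$ to the smooth quadric $X_1^2-4X_0X_2=\lambda^2$. For generic $\chi$ its monodromy group is $S_{2n}$.
\end{remark}

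\begin{small}
\begin{thebibliography}{RST}

\bibitem[BK]{BK} A.~Belov-Kanel, M.~Kontsevich, The Jacobian conjecture is stably equivalent to the Dixmier conjecture, Mosc. Math. J. 7 (2007), 209--218.

\bibitem[DL]{DL} K.~Diarra, F.~Loray, Classification of algebraic solutions of irregular Garnier systems, Compos. Math. 156 (2020), 881--907.

\bibitem[Dx]{Dx} J.~Dixmier, Sur les alg\`ebres de Weyl, Bull. Soc. Math. France 96 (1968), 209--242.

\bibitem[Do]{Do} C.~F.~Doran, Algebraic and geometric isomonodromic deformations, J. Differential Geom. 59 (2001), 33--85.

\bibitem[DG]{DG} J.~J.~Duistermaat, F.~A.~Gr\"unbaum, Differential equations in the spectral parameter, Comm. Math. Phys. 103 (1986), 177--240.

\bibitem[H]{H} E.~Horozov, Strictly nilpotent elements and bispectral operators in the Weyl algebra, arXiv:math-ph/0206030.

\bibitem[J]{J} A.~Joseph, A characterization theorem for realizations of $sl(2)$, Proc. Cambridge Philos. Soc. 75 (1974), 119--131.

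\bibitem[KF]{KF} A.~Kanel-Belov, T.~Fedorov, The generalized Dixmier conjecture and the two-dimensional Jacobian conjecture, arXiv:2610.33919.

\bibitem[LT]{LT} N.~Lauritzen, J.~F.~Thomsen, Two properties of endomorphisms of Weyl algebras, J. Algebra 479 (2017), 137--158.

\bibitem[RST]{RST} M.~Rausch de Traubenberg, M.~J.~Slupinski, A.~Tanasa, Finite-dimensional Lie subalgebras of the Weyl algebra, J. Lie Theory 16 (2006), 427--454.

\bibitem[S]{S} I.~Schur, \"Uber vertauschbare lineare Differentialausdr\"ucke, Sitzungsber. Berliner Math. Ges. 4 (1905), 2--8.

\bibitem[T]{T} Y.~Tsuchimoto, Endomorphisms of Weyl algebra and $p$-curvatures, Osaka J. Math. 42 (2005), 435--452.

\bibitem[Z]{Z} A.~Zheglov, The Conjecture of Dixmier for the first Weyl algebra is true, arXiv:2410.06959.

\end{thebibliography}
\end{small}

\end{document}
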